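\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Two-sided bounds on logarithmic gradients]
{Two-sided bounds on logarithmic gradients for parabolic equations
for probability measures with Sobolev diffusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
Let $\mu=\varrho(t,x)\,dt\,dx$ be a probability solution of the equation
$L^*\mu=0$ on $(0,1)\times\R^d$, where
$$
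Lu=\partial_tu+a^{ij}\partial_{x_i}\partial_{x_j}u+b^i\partial_{x_i}u
$$
and $A=(a^{ij})$ is bounded and uniformly elliptic. We assume that
$|\nabla_xA|\in L^2_{loc}(dt\,dx)$, $|b|\in L^2_{loc}(\mu)$ and
$|b-\dv A|\in L^2(\mu)$. The initial distribution is arbitrary and no moments
are required. We prove that $|\nabla_x\varrho|^2/\varrho$ is integrable over
$(s,1)\times\R^d$ for every $s>0$, and we bound the integral from both sides
in terms of the entropy of the initial distribution between the scales
$\sqrt s$ and~$1$. This gives a necessary and sufficient condition for
integrability up to $s=0$. The coefficients of the drift in both bounds are
optimal. For $d\ge2$ the result fails if the exponent $2$ in the two local
assumptions is replaced by any smaller one.
}

\section{Introduction and notation}

This paper is concerned with the Sobolev regularity of nonnegative solutions of
\begin{equation}\label{eq}
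L^*\mu=0,\qquad
Lu=\partial_tu+a^{ij}\partial_{i}\partial_{j}u+b^i\partial_{i}u .
\end{equation}
Repeated indices are summed, and $\partial_i$, $\nabla$, $\dv$ and convolutions
refer to the variable $x\in\R^d$. The coefficients are Borel functions of
$(t,x)$. Throughout, the matrix $A=(a^{ij})$ is symmetric and
\begin{equation}\label{ell}
\alpha\,\Id\le A\le\alpha^{-1}\Id,\qquad \alpha>0 .
\end{equation}
A locally finite measure $\mu\ge0$ on an open set $\Omega\subset\R^{1+d}$ is a
solution if $|b|\in L^1_{loc}(\mu)$ and $\int Lu\,d\mu=0$ for all
$u\in C_0^\infty(\Omega)$. By \cite{BKR} (see also \cite[\S6.3]{book}), every
solution has a density
\begin{equation}\label{dens}
\varrho\in L^{(d+1)/d}_{loc}(\Omega).
\end{equation}
A probability solution with initial distribution $\nu$ is a solution
$\mu=\mu_t(dx)\,dt$ on $(0,1)\times\R^d$ such that $\mu_t$ and $\nu$ are
probability measures and $\int\zeta\,d\mu_t\to\int\zeta\,d\nu$ as $t\to0$ for
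all $\zeta\in C_0^\infty(\R^d)$. The basic example is the family of
distributions of a diffusion with drift $b$ and diffusion
coefficient~$\sqrt{2A}$.

Bogachev, R\"ockner and Shaposhnikov \cite[Theorem~2.1]{BRS} (see also
\cite[Theorem~7.4.1]{book}) proved that $|\nabla\varrho|^2/\varrho$ is
integrable over $(0,\tau)\times\R^d$, $\tau<1$, if $A$ is uniformly Lipschitz
in $x$, the functions $|b|$ and $\ln(1+|x|)$ belong to $L^2(\mu)$, and $\nu$ has
finite entropy, that is, $\nu=\varrho_0\,dx$ with $\varrho_0\ln\varrho_0\in L^1$.
They raised two questions about arbitrary $\nu$: does the integrability persist
away from $t=0$, and when does $\mu_t$ have finite entropy for $t>0$?

We replace the Lipschitz condition by the local assumption
\begin{equation}\label{H}
|\nabla A|\in L^2_{loc}(dt\,dx),\qquad |b|\in L^2_{loc}(\mu),
\tag{H}
\end{equation}
and drop the conditions on the moments and on $\nu$. Set
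$$
b_0^i=b^i-\partial_ja^{ij},\qquad B=\|A^{-1/2}b_0\|_{L^2(\mu)},\qquad
J(s)=\int_s^1\!\int_{\R^d}\frac{A\nabla\varrho\cdot\nabla\varrho}{\varrho}\,dx\,dt,
$$
where $\nabla\varrho/\varrho:=0$ on $\{\varrho=0\}$. Let $\mathcal D_n$ be the
partition of $\R^d$ into the cubes $2^{-n}(k+[0,1)^d)$, $k\in\mathbb Z^d$. For a
probability measure $\sigma$, let $\sigma^{(n)}$ be the function equal to
$2^{nd}\sigma(K)$ on each $K\in\mathcal D_n$, and put
$$
\E_n(\sigma)=\int_{\R^d}\sigma^{(n)}\ln\frac{\sigma^{(n)}}{\sigma^{(0)}}\,dx,
\qquad
H_0(\sigma)=-\sum_{K\in\mathcal D_0}\sigma(K)\ln\sigma(K).
$$
Then $0\le\E_n(\sigma)\le nd\ln2$. These numbers increase to the relative
entropy $\E_\infty(\sigma)$ of $\sigma$ with respect to $\sigma^{(0)}dx$, which
equals $\int f\ln(f/\sigma^{(0)})\,dx$ if $\sigma=f\,dx$ and $+\infty$ if
$\sigma$ has no density.

The main result of the paper, Theorem~\ref{main}, says that (H) and $B<\infty$
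imply
$$
\sqrt{\E_n(\nu)}-\tfrac12B-C\le\sqrt{J(4^{-n})}\le\sqrt{\E_n(\nu)}+B+C,
\qquad 1\le n\le\infty,
$$
with $C=C(d,\alpha)$. Thus $J(s)$ is always finite for $s>0$, and $J(0)$ is
finite exactly when $\E_\infty(\nu)$ is. Theorem~\ref{ent} shows that $\mu_t$
has finite entropy exactly when $H_0(\nu)<\infty$. This answers both questions.
Examples at the end show that the coefficients $\frac12$ and $1$ are optimal and
that, for $d\ge2$, the common exponent $2$ in (H) cannot be lowered.

For $A=\Id$, bounds on $J$ through relative entropy on path space go back to
F\"ollmer \cite{F}; see \cite{Cat} for a recent account. For the heat equation,
the relation between the growth of $J(s)$ and the entropy dimension of $\nu$
appears in \cite{GS}. Equations with irregular diffusion matrices are studied in
\cite{Fig}, \cite{LBL}, \cite{BCC}, and sufficient conditions for the Sobolev
regularity of $\sqrt\varrho$ which admit non-Lipschitz $A$ are given in
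\cite[\S4.1]{BCR}. The usual tool for Sobolev coefficients is the commutator
lemma of DiPerna and Lions \cite{DL}, which needs matching integrability of the
solution. For instance, the regularity theorem of \cite{BCC} assumes, among
other things, that $\nabla A\in L^2_tL^p_x$ and $\varrho\in L^\infty_tL^q_x$ with
$1/p+1/q\le1/2$, so for $p=2$ the density must be bounded. Under (H) the density
may be unbounded and $A$ may be discontinuous. The main new step,
Lemmas~\ref{key} and~\ref{comm}, uses the equation and the sign of $\varrho$ to
prove convergence of the commutator without an integrability assumption
on~$\varrho$.

A parabolic cube of radius $r$ is a set
$Q_r(t,x)=(t-r^2,t+r^2)\times(x+(-r,r)^d)$, that is, a ball in the metric
$\max(|t-t'|^{1/2},|x-x'|_\infty)$. We write $Q_r=I_r\times K_r$ if the center is
the origin. For $Q=I\times K$, the concentric cube of $\lambda$ times the radius
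is denoted by $\lambda Q=\lambda I\times\lambda K$. Dyadic parabolic cubes are
the cells of the standard nested grids of radii $2^j$, $j\in\mathbb Z$. The
symbol $\fint$ denotes the average, and $M$ is the Hardy--Littlewood maximal
operator (over intervals, spatial cubes or parabolic cubes, according to the
context). Unless stated otherwise, $C$ and $c$ are positive constants depending
only on $d$ and~$\alpha$.

\section{Local bounds on logarithmic gradients}

In this section $\mu=\varrho\,dt\,dx$ is a nonnegative solution of (\ref{eq}) in
$\Omega$. We fix the exponents
$$
\vartheta=\frac1{16d},\qquad \frac1q=1-\vartheta,\qquad\frac1p=1-2\vartheta,
$$
and write $\|g\|=\bigl(\int\|g(t,\cdot)\|_{L^q(\R^d)}^2\,dt\bigr)^{1/2}$.
The first lemma is a version of the reverse H\"older inequality for adjoint
solutions, cf.~\cite{FS}.

\begin{lemma}\label{RH}
Let $Q=I\times K$ have radius $r$ and $\overline{2Q}\subset\Omega$. Then each of
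the quantities
$$
\Bigl(\fint_Q\varrho^{\frac{d+1}d}\Bigr)^{\frac d{d+1}},\qquad
\esssup_{t\in I}\fint_K\varrho\,dx,\qquad
\Bigl(\fint_I\Bigl(\fint_K\varrho^p\,dx\Bigr)^{8/p}dt\Bigr)^{1/8}
$$
is at most $C\fint_{2Q}(1+r|b|)\varrho$.
\end{lemma}

\begin{proof}
By scaling we may take $Q=Q_1$. If the first bound fails, there are solutions
$\varrho_n$ in $Q_2$, with coefficients $A_n,b_n$ and the same $\alpha$, such
that $\int_{Q_2}(1+|b_n|)\varrho_n=2^{-n}$ and
$\|\varrho_n\|_{L^{(d+1)/d}(Q_1)}\ge n$. Then $\varrho=\sum\varrho_n$ solves the
equation with coefficients $\sum A_n\varrho_n/\varrho$ and
$\sum b_n\varrho_n/\varrho$, contrary to (\ref{dens}). For the second bound take
$0\le\zeta\in C_0^\infty(K_2)$ equal to $1$ on $K_1$. The equation bounds the
norm of $t\mapsto\int\zeta\varrho\,dx$ in $W^{1,1}(I_2)$, and hence its supremum.
The third bound follows from the first two by H\"older's inequality, with weight
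$(d+1)/(8d)$ on the first.
\end{proof}

The point of the next estimate is that it is linear in the $L^2$-norm of
$A-\bar A$, although $\varrho$ need not be square integrable. Its proof combines
comparison with a frozen equation and a Calder\'on--Zygmund covering, in the
spirit of~\cite{CP}.

\begin{lemma}\label{key}
Let $\overline{Q_4}\subset\Omega$ and $|b|\in L^2_{loc}(\mu)$. Let
$\bar A=\bar A(t)$ be a measurable symmetric matrix satisfying {\rm(\ref{ell})},
and put $f=|A-\bar A|$. Then
$$
\|f\varrho\one_{Q_1}\|\le C\bigl(\|f\|_{L^2(Q_4)}\,\mu(Q_4)+b_*\bigr),\qquad
b_*^2:=\int_{I_4}\Bigl(\int_{K_4}|b|\varrho\,dx\Bigr)^2dt .
$$
\end{lemma}

\begin{proof}
Put $\delta=\|f\|_{L^2(Q_4)}$, $m=\mu(Q_4)$ and
$\Psi(s)=\|f\varrho\one_{Q_s}\|$. We have $f\le C$ and $\delta\le C$, and
Lemma~\ref{RH} gives $\Psi(2)\le C(m+b_*)$. It suffices to show that
\begin{equation}\label{iter}
\Psi(s)\le\tfrac12\Psi(s')+C\ell^{-d-2}(\delta m+b_*),\qquad
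1\le s<s'\le2,\quad\ell=s'-s .
\end{equation}
Indeed, one then iterates along $s_k=2-\lambda^k$ with $\lambda^{d+2}=3/4$.

\emph{Step 1: the frozen equation.}
Let $Rg$ be the solution of $\partial_tw-\bar a^{ij}\partial_i\partial_jw=g$ on
$I_4\times\R^d$ with zero initial value, given by Duhamel's formula. Krylov's
mixed norm estimate for coefficients depending measurably on $t$
(see \cite{K1}, \cite{K2}) states that $\|\nabla^2Rg\|\le C\|g\|$. The gradient
of the Gaussian kernel of $R$ has $L^q(\R^d)$-norm at most
$C(t-\tau)^{-(1+d\vartheta)/2}$, which is integrable in time. Hence
$\|\nabla Rg\|\le C\|g\|_{L^2_tL^1_x}$. Therefore the function
$$
\varphi=\partial_i\partial_jR\bigl[(a^{ij}-\bar a^{ij})\varrho\one_{Q_{s'}}\bigr]
-\partial_iR\bigl[b^i\varrho\one_{Q_{s'}}\bigr]
$$
satisfies
\begin{equation}\label{phi}
\|\varphi\|\le C(\Psi(s')+b_*).
\end{equation}
The difference $h=\varrho-\varphi$ solves
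$\partial_th=\bar a^{ij}(t)\partial_i\partial_jh$ in $Q_{s'}$. The interior
$L^\infty$--$L^1$ estimate, applied to mollifications of $h$ in $x$, gives
\begin{equation}\label{hstar}
h_*:=\esssup_{Q_{s+\ell/2}}|h|\le C\ell^{-d-2}\|h\|_{L^1(Q_{s'})}
\le C\ell^{-d-2}(m+b_*).
\end{equation}

\emph{Step 2: the set where $f$ is not small.}
Let $\eta,\kappa\in(0,1)$; the constants $C$ do not depend on them until they
are fixed in Step~3. Suppose that
\begin{equation}\label{small}
\delta^2\le\eta^2\kappa(\ell/6)^{d+2}.
\end{equation}
Let $E=Q_s\cap\{f>\eta\}$. Consider the maximal dyadic parabolic cubes $P$ with
$|E\cap P|>\kappa|P|$, and let $O$ be their union. These cubes are disjoint,
cover almost all of $E$, and satisfy
$$
|E\cap P|\le2^{d+2}\kappa|P|,\qquad|O|\le\delta^2/(\eta^2\kappa).
$$
By (\ref{small}) their radii are at most $\ell/6$, so $2P\subset Q_{s+\ell/2}$.
We claim that
\begin{equation}\label{Eb}
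\|\varrho\one_E\|\le C\kappa^{\vartheta}\bigl(h_*|O|^{1/2}+\|\varphi\|+b_*\bigr).
\end{equation}

Take $\gamma=\gamma(t)\ge0$ of norm $1$ in $L^{2/(2-q)}(\R)$ and put
$\gamma^*=(M\gamma^2)^{1/2}$. Since $2/(2-q)>2$, the norm of $\gamma^*$ in the
same space is at most $C$. Let $P=I\times K$ be one of our cubes, of radius $r$,
and let $e(t)=\fint_K\one_E\,dx$. H\"older's inequality in $x$, and then in $t$
with exponents $2,4,4$, gives
\begin{align*}
\fint_P\gamma\varrho^q\one_E
&\le\fint_I\gamma\,e^{q\vartheta}\Bigl(\fint_K\varrho^p\,dx\Bigr)^{q/p}dt\\
&\le C\kappa^{q\vartheta}\Bigl(\fint_I\gamma^2\Bigr)^{1/2}
\Bigl(\fint_{2P}(1+r|b|)\varrho\Bigr)^q .
\end{align*}
Here we used $4q\vartheta\le1$, $4q\le8$ and Lemma~\ref{RH}. On $2P$ we have
$\varrho\le h_*+|\varphi|$ and $(\fint_I\gamma^2)^{1/2}\le C\gamma^*$. On $P$ we
have $r\fint_{2P}|b|\varrho\le CV$, where
$$
V(z)=\sum_{j\ge0}2^{-j}\fint_{Q_{3\cdot2^{-j}}(z)}|b|\varrho\one_{Q_4}.
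$$
Young's convolution inequality yields
$\|V\|\le C\sum_j2^{-j(1-d\vartheta)}b_*\le Cb_*$. Thus
$$
\int_P\gamma\varrho^q\one_E\le C\kappa^{q\vartheta}\int_P
\Bigl[\gamma^*(h_*^q+V^q)+\bigl(M((\gamma^*)^{1/q}\varphi)\bigr)^q\Bigr].
$$
We sum over $P$ and use the boundedness of $M$ on $L^q(\R^{1+d})$ and H\"older's
inequality in $t$. This gives
$$
\int\gamma\varrho^q\one_E\le
C\kappa^{q\vartheta}\bigl(h_*\|\one_O\|+\|V\|+\|\varphi\|\bigr)^q .
$$
Since $\|\one_O\|\le C|O|^{1/2}$, taking the supremum over $\gamma$ proves
(\ref{Eb}).

\emph{Step 3: absorption.}
On $Q_s$ we have $f\varrho\le fh_*+\eta|\varphi|+C\varrho\one_E$. Hence, by
(\ref{phi}) and (\ref{Eb}),
$$
\Psi(s)\le C(\eta+\kappa^\vartheta)(\Psi(s')+b_*)+C\eta^{-1}\kappa^{-1/2}\delta h_* .
$$
Fix $\eta$ and $\kappa$, depending only on $d$ and $\alpha$, so that
$C(\eta+\kappa^\vartheta)\le1/2$. Then (\ref{hstar}) gives (\ref{iter}). If
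(\ref{small}) fails for these $\eta,\kappa$, then $\delta\ge c\ell^{d+2}$, and
(\ref{iter}) follows from $\Psi(2)\le C(m+b_*)$.
\end{proof}

Let again $\overline{Q_4}\subset\Omega$. Fix $\chi\in C_0^\infty(K_3)$ with
$0\le\chi\le1$ and $\chi=1$ on $K_2$, and put $u=\chi\varrho$ on
$I_4\times\R^d$. We regularize by the Poisson kernel:
$$
g_\e=g*w_\e,\qquad w_\e(x)=c_d\,\e(\e^2+|x|^2)^{-(d+1)/2},\qquad
\e=2^{-j}\le r_0:=2^{-6}.
$$
Convolutions of $u$ with smooth kernels are taken in their versions absolutely
continuous in $t$. Define
$$
F^i_\e[g](t,x)=(b^ig)_\e(t,x)-\int\partial_jw_\e(x-y)
\bigl[a^{ij}(t,y)-a^{ij}(t,x)\bigr]g(t,y)\,dy .
$$
Testing (\ref{eq}) with $\chi(y)w_\e(x-y)$, we obtain in $Q_1$
\begin{equation}\label{moll}
\partial_tu_\e=\dv\bigl(A\nabla u_\e-F_\e[u]\bigr)+o_\e,\qquad
\|o_\e\|_{L^1(Q_1)}=O(\e).
\end{equation}
The term $o_\e$ collects the derivatives of $\chi$, on whose support
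$|x-y|\ge1$.

\begin{lemma}\label{comm}
Assume {\rm(H)}. Let $N\ge1$ and $Z_\e=Q_1\cap\{u_\e\le N\}$. Then
$$
\lim_{\e\to0}\int_{Z_\e}\bigl|F_\e[u]-b_0u\one_{\{u\le N\}}\bigr|^2\,dx\,dt=0 .
$$
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $N$, the solution and the coefficients, but not
on $\e$ or on the number $k$ introduced below. Put
$$
\check u=u\one_{\{u\le N\}},\qquad\hat u=u-\check u,\qquad
g=|b|^2\varrho\one_{Q_4}\in L^1 .
$$

\emph{Step 1: reduction.}
The bounded part is treated as in \cite{DL}. We have $b\check u\in L^2$, so
$(b\check u)_\e\to b\check u$ in $L^2$. Multiplying $A$ by a cut-off function
equal to $1$ on $K_3$ does not change the integral term of $F_\e[\check u]$ on
$Q_1$. This term is
$$
\int(\partial_jw_1)(-z)\,\frac{a^{ij}(t,x+\e z)-a^{ij}(t,x)}{\e}\,
\check u(t,x+\e z)\,dz .
$$
It tends to $\check u\,\partial_ja^{ij}$ in $L^2(Q_1)$, because $|z||\nabla w_1|$
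is integrable and $\int z_l(\partial_jw_1)(-z)\,dz=\delta_{jl}$. So
$F_\e[\check u]\to b_0\check u$ in $L^2(Q_1)$.

Next, $0\le\hat u_\e\one_{Z_\e}\le N$ and
\begin{equation}\label{ae}
\hat u_\e\one_{Z_\e}\to0\quad\text{a.e.}
\end{equation}
Indeed, almost every point with $u>N$ eventually lies outside $Z_\e$, and
$\hat u_\e\to0$ a.e.\ on $\{u\le N\}$. Since $|(b\hat u)_\e|^2\le\hat u_\e g_\e$
and $g_\e\to g$ in $L^1$, we get $\|(b\hat u)_\e\|_{L^2(Z_\e)}\to0$. It remains
to prove that $\|T_\e\|_{L^2(Z_\e)}\to0$, where
$$
T_\e(t,x)=\int|\nabla w_\e(x-y)|\,|A(t,y)-A(t,x)|\,\hat u(t,y)\,dy .
$$

\emph{Step 2: good and bad cubes.}
Below $r$ runs over the powers of $2$ in $[\e,r_0]$. Let
$\phi_r(x)=r^2(r^2+|x|^2)^{-(d+2)/2}$. Elementary estimates give
\begin{equation}\label{ker}
|\nabla w_\e(x)|\le C\e+C\sum_r\frac\e r\,r^{-d-1}\one_{\{|x|<r\}},\qquad
\sum_r\frac\e r\,\phi_r\le Cw_\e .
\end{equation}
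In particular, the functions $y_r=1+u*\phi_r$ satisfy
\begin{equation}\label{sumy}
\sum_r\frac\e r\,y_r\le C\quad\text{on }Z_\e .
\end{equation}
Let $\mathcal P$ be the family of dyadic parabolic cubes $P=I\times K$ of radii
$r=r_P\in[\e,r_0]$ that meet $Z_\e$. For such cubes $20P\subset Q_{3/2}$. Put
$$
n_P=\inf_{20P}y_r\ge1,\qquad e_P=r^{-d}\int_{20P}g*\phi_r,\qquad
m_P=\esssup_{t\in8I}\fint_{8K}\varrho\,dx .
$$
Test (\ref{eq}) with $\chi(y)\phi_r(x-y)$ and use
$r|\nabla\phi_r|+r^2|\nabla^2\phi_r|\le C\phi_r$ and $r^{-1}|b|\le r^{-2}+|b|^2$.
This gives
$$
|\partial_ty_r|\le Cr^{-2}y_r+Cg*\phi_r\quad\text{in }Q_{3/2};
$$
the terms with derivatives of $\chi$ are at most
$Cr^2\int_{K_3}(\varrho+g)\,dy\le C+Cg*\phi_r$. Also, $\phi_r$ changes by a
bounded factor under shifts of length $O(r)$. So Gronwall's inequality yields
\begin{equation}\label{gron}
m_P\le C\sup_{20P}y_r\le C(n_P+e_P).
\end{equation}
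Call $P\in\mathcal P$ good if $e_P\le n_P$, and bad otherwise.

Let $\bar A_P(t)=\fint_{8K}A\,dx$, $f_P=|A-\bar A_P|$, and
$$
\hat m_P(t)=\fint_{2K}\hat u\,dy,\qquad
\Gamma_P(t)=\frac1r\Bigl(\fint_{2K}(f_P\varrho)^q\,dy\Bigr)^{1/q}.
$$
Lemma~\ref{key}, rescaled from $Q_1$ to $2P$, and the Poincar\'e and Cauchy
inequalities give
\begin{equation}\label{Gam}
\int_P\Gamma_P^2\le Cm_P^2\int_{8P}|\nabla A|^2+Cm_P\int_{8P}g .
\end{equation}
Let $G(t,\cdot)=M(|\nabla A(t,\cdot)|\one_{K_4})$, so that $G\in L^2(Q_1)$. By
the Poincar\'e inequality, $f_P(t,x)+\fint_{2K}f_P(t,y)\,dy\le CrG(t,x)$ a.e.\
in $P$. Let $k\ge1$. The set where $\hat u(t,\cdot)>k\hat m_P(t)$ occupies at
most the fraction $1/k$ of $2K$. Applying H\"older's inequality on this set, we
obtain for a.e.\ $(t,x)\in P$
$$
\frac1r\fint_{2K}|A(t,y)-A(t,x)|\,\hat u(t,y)\,dy
\le Ck\,G(t,x)\hat m_P(t)+k^{-\vartheta}\Gamma_P(t).
$$
We use this for good cubes, and the trivial bound $C\hat m_P/r$ for bad ones.
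By (\ref{ker}) we have $\sum_P(\e/r_P)\hat m_P\one_P\le C\hat u_\e$, and hence on
$Z_\e$
\begin{equation}\label{T}
T_\e\le C\bigl(\e+kG\hat u_\e+k^{-\vartheta}S_1+S_2\bigr),
\end{equation}
where
$$
S_1=\sum_{P\text{ good}}\frac\e{r_P}\Gamma_P\one_P,\qquad
S_2=\sum_{P\text{ bad}}\frac\e{r_P^2}\hat m_P\one_P .
$$

\emph{Step 3: the good cubes.}
We first show that
\begin{equation}\label{overlap}
\sum_{P\in\mathcal P}\frac\e{r_P}\,n_P\one_{8P}\le C\quad\text{everywhere.}
\end{equation}
Given a point $z$, take a smallest $P_1\in\mathcal P$ with $z\in8P_1$ and a point
$z_1\in P_1\cap Z_\e$. If $P\in\mathcal P$ and $z\in8P$, then $z_1\in20P$, so
$n_P\le y_{r_P}(z_1)$. There are boundedly many such $P$ of each radius, and
(\ref{overlap}) follows from (\ref{sumy}) at $z_1$.

By the Cauchy inequality and (\ref{overlap}),
$S_1^2\le C\sum_{P\text{ good}}(\e/r_P)n_P^{-1}\Gamma_P^2\one_P$. For good cubes
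$m_P\le Cn_P$ by (\ref{gron}). So (\ref{Gam}) and (\ref{overlap}) give
$$
\int S_1^2\le C\sum_{P\in\mathcal P}\frac\e{r_P}\,n_P\int_{8P}(|\nabla A|^2+g)\le C .
$$

\emph{Step 4: the bad cubes.}
For them $\hat m_P\le Ce_P$ on $I$ by (\ref{gron}). Since $\hat u_\e\le N$ on
$Z_\e$, the Cauchy inequality gives
$$
\int_{Z_\e}S_2^2\le C\sum_{P\text{ bad}}\frac\e{r_P}\,r_P^d\,e_P
\le C\sum_r\frac\e r\int_{W_r}g*\phi_r,
$$
where $W_r$ is the union of $20P$ over the bad cubes of radius $r$. Each bad
cube has $e_P>1$, and the sum of $e_P$ over the cubes of radius $r$ is at most
$Cr^{-d}$. Hence $|W_r|\le Cr^2$. The functions $g*\phi_r$ are uniformly
integrable, so $\int_{W_r}g*\phi_r\le\omega(r)$, where $\omega$ is bounded, does
not depend on $\e$, and $\omega(0+)=0$. Therefore $\int_{Z_\e}S_2^2\to0$.

Now (\ref{ae}) and (\ref{T}) show that
$\limsup_{\e\to0}\|T_\e\|_{L^2(Z_\e)}\le Ck^{-\vartheta}$, and $k$ is arbitrary.
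\end{proof}

Fix functions $\beta_k\in C^2[0,\infty)$ with $\beta_k(1)=\beta_k'(1)=0$ such
that $\beta_k''\ge0$ has compact support in $(0,\infty)$ and
$\beta_k''(z)\uparrow1/z$. Then $0\le\beta_k(z)\uparrow z\ln z-z+1$ and
$|\beta_k'(z)|\le|\ln z|$.

\begin{theorem}\label{loc}
Let $\mu$ be a nonnegative solution in $\Omega$. Assume {\rm(\ref{ell})},
{\rm(H)} and $|b_0|\in L^2_{loc}(\mu)$. Then
$|\nabla\sqrt\varrho|\in L^2_{loc}(\Omega)$, and for every parabolic cube $Q$ of
radius $r$ with $\overline{2Q}\subset\Omega$
\begin{equation}\label{cacc}
\int_Q\frac{|\nabla\varrho|^2}\varrho\,dx\,dt\le C\int_{2Q}(r^{-2}+|b_0|^2)\,d\mu .
\end{equation}
Moreover, $\partial_t\varrho+\dv(v\varrho)=0$ with
$v=b_0-A\nabla\varrho/\varrho$. If $\gamma=\gamma(x)>0$, $\ln\gamma$ is Lipschitz
and $h=\varrho/\gamma$, then in the sense of distributions
\begin{equation}\label{chain}
\partial_t(\gamma\beta_k(h))+\dv(\beta_k'(h)v\varrho)
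=h\beta_k''(h)\,v\cdot(\nabla\varrho-\varrho\nabla\ln\gamma).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Sobolev regularity.}
By scaling we may assume $\overline{Q_4}\subset\Omega$ and work in $Q_1$. Fix $k$
and $N\ge1$ with $\operatorname{supp}\beta_k''\subset(0,N)$. Subtract from
$\beta_k$ an affine function so that the difference $\beta$ vanishes on
$[N,\infty)$. Let $0\le\zeta\in C_0^\infty(Q_1)$. Multiplying (\ref{moll}) by
$\zeta\beta'(u_\e)$, integrating by parts and using Young's inequality, we get
\begin{multline*}
\frac\alpha2\int\zeta\beta''(u_\e)|\nabla u_\e|^2
\le\frac1{2\alpha}\int\zeta\beta''(u_\e)|F_\e[u]|^2\\
+\int\Bigl[\beta(u_\e)\bigl(\partial_t\zeta+\dv(A\nabla\zeta)\bigr)
+\beta'(u_\e)F_\e[u]\cdot\nabla\zeta\Bigr]+O(\e).
\end{multline*}
The terms containing $F_\e[u]$ vanish outside $Z_\e$, so Lemma~\ref{comm} allows
us to let $\e\to0$. With $\Theta_k(z)=\int_0^z\sqrt{\beta_k''}$, weak lower
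semicontinuity gives
\begin{multline*}
\frac\alpha2\int\zeta|\nabla\Theta_k(\varrho)|^2
\le\frac1{2\alpha}\int\zeta|b_0|^2\varrho\\
+\int\Bigl[\beta(\varrho)\bigl(\partial_t\zeta+\dv(A\nabla\zeta)\bigr)
+\beta'(\varrho)\varrho\,b_0\cdot\nabla\zeta\Bigr].
\end{multline*}
By (\ref{eq}) the last integral vanishes for affine $\beta$, so we may replace
$\beta$ by $\beta_k$ in it. It is then bounded uniformly in $k$. Indeed,
$\varrho\ln^2\varrho\in L^1_{loc}$ by (\ref{dens}), while $b_0^i$ and
$\partial_ja^{ij}=b^i-b_0^i$ belong to $L^2_{loc}(\mu)$. Since
$\Theta_k(\varrho)\uparrow2\sqrt\varrho$, we conclude that
$|\nabla\sqrt\varrho|\in L^2_{loc}$.

\emph{Step 2: the chain rule.}
Now $|\nabla\varrho|\in L^1_{loc}$, and truncation of $\varrho$ shows that
$\partial_j(a^{ij}\varrho)=a^{ij}\partial_j\varrho+\varrho\,\partial_ja^{ij}$.
This gives the continuity equation, with $|v|\in L^2_{loc}(\mu)$. Mollify it in
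$x$ by a nonnegative compactly supported kernel, again indicated by the index
$\e$. Then (\ref{chain}) holds with $\varrho_\e$ and $(v\varrho)_\e$ in place of
$\varrho$ and $v\varrho$. All the functions involved converge a.e.\ and are
locally uniformly integrable, since
$$
2|(v\varrho)_\e|\,|\nabla\varrho_\e|/\varrho_\e\le
\bigl(|v|^2\varrho+|\nabla\varrho|^2/\varrho\bigr)_\e .
$$
This proves (\ref{chain}).

\emph{Step 3: proof of {\rm(\ref{cacc})}.}
Let $Q=Q_1$. Taking $\gamma=1$ and $k\to\infty$ in (\ref{chain}), we find
$$
\partial_t(\varrho\ln\varrho-\varrho)+\dv(v\varrho\ln\varrho)=v\cdot\nabla\varrho .
$$
Let $\psi\in C_0^\infty(Q_2)$, $0\le\psi\le1$, $\psi=1$ on $Q_1$, and
$\zeta=\psi^4$. Put
$$
m(t)=\int\zeta\varrho\,dx,\qquad\bar m(t)=\int_{K_2}\varrho\,dx,\qquad
X(t)=\int\zeta\frac{|\nabla\varrho|^2}\varrho\,dx .
$$
We have $m'=\int(\partial_t\zeta+v\cdot\nabla\zeta)\varrho\,dx$, so $|m'|$ is at
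most $\sqrt m$ times an integrable function. As $m$ has compact support,
$\int m'\ln m\,dt=0$. Testing with $\zeta$ therefore gives
$$
-\int\zeta\,v\cdot\nabla\varrho
=\int(\partial_t\zeta+v\cdot\nabla\zeta)\,\varrho\ln\frac\varrho m
-\int\varrho\,\partial_t\zeta .
$$
By the definition of $v$ and Young's inequality,
$$
\int X\,dt\le C\int_{Q_2}(1+|b_0|^2)\varrho+C\int\psi^2\varrho\ln^2\frac\varrho m .
$$
It remains to show that for every $\eta>0$ and a.e.\ $t$
\begin{equation}\label{abs}
\int\psi^2\varrho\ln^2\frac\varrho m\,dx\le C\eta X+C_\eta\bar m .
\end{equation}
By homogeneity let $\bar m=1$. Then $m\le1$ and
$\ln^2m\int\psi^2\varrho\,dx\le\sqrt m\ln^2m\le C$. Since
$\ln^2z\le Cz^{1/(d+2)}$ for $z\ge1$, Young's inequality gives
$$
\psi^2\varrho\ln^2\varrho\le\eta(\psi^4\varrho)^{1+2/d}+C_\eta(1+\varrho).
$$
Finally, the Gagliardo--Nirenberg inequality for $f=\psi^2\sqrt\varrho$ gives
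$\int f^{2+4/d}dx\le C\|\nabla f\|_2^2\|f\|_2^{4/d}\le C(X+1)$. This proves
(\ref{abs}).
\end{proof}

\section{Global bounds and entropy of densities}

For probability measures $\sigma,\sigma'$ on $\R^d$, let $W(\sigma,\sigma')$ be
the supremum of $\int\zeta\,d(\sigma-\sigma')$ over $\zeta\in C_0^\infty(\R^d)$
with $|\nabla\zeta|\le1$. By the Kantorovich--Rubinstein theorem it equals the
minimum of $\mathbb E|X-Y|$ over random vectors with distributions $\sigma$ and
$\sigma'$. No moments are needed for this.

\begin{lemma}\label{info}
{\rm(i)} If $W=W(\sigma,\sigma')$ and $n<\infty$, then
$$
|\E_n(\sigma)-\E_n(\sigma')|\le C(1+2^nW),\qquad
H_0(\sigma)\le H_0(\sigma')+C(1+W).
$$

{\rm(ii)} If $\sigma=f\,dx$ with $f\in W^{1,1}(\R^d)$, then
$$
\E_n(\sigma)\le\E_\infty(\sigma)\le\E_n(\sigma)+C(1+2^{-n}\|\nabla f\|_1).
$$

{\rm(iii)} For $\sigma$ as in {\rm(ii)}, let $\gamma$ be the convolution of
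$(\sigma+\sigma')/2$ with the probability density $ce^{-|x|}$. Then
$|\nabla\ln\gamma|\le1$ and
$\bigl|\int f\ln(f/\gamma)\,dx-\E_\infty(\sigma)\bigr|\le C$.
\end{lemma}

\begin{proof}
(i) Let $\mathbb E|X-Y|=W$, $X_n=\lfloor2^nX\rfloor$, $Y_n=\lfloor2^nY\rfloor$,
and let $H$ denote Shannon entropy. Then $\E_n(\sigma)=nd\ln2-H(X_n|X_0)$ and
$H_0(\sigma)=H(X_0)$. By the Gibbs inequality,
$$
H(X_n|Y_n)\le H(X_n-Y_n)\le\mathbb E|X_n-Y_n|+\ln\sum_{k\in\mathbb Z^d}e^{-|k|}
\le C(1+2^nW).
$$
The claims follow from this, symmetry, and the inequalities
$H(X_0)\le H(Y_0)+H(X_0|Y_0)$ and
$$
H(X_n|X_0)\le H(X_n|Y_n)+H(Y_n|Y_0)+H(Y_0|X_0).
$$

(ii) We have $\E_\infty(\sigma)-\E_n(\sigma)
=\sum_{K\in\mathcal D_n}\sigma(K)\fint_Kh\ln h$, where $h=f/\sigma^{(n)}$. The
Jensen and Sobolev inequalities give
$$
\fint_Kh\ln h\le d\ln\fint_Kh^{\frac{d+1}d}
\le(d+1)\Bigl(\fint_Kh^{\frac{d+1}d}\Bigr)^{\frac d{d+1}}
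\le C\fint_K(h+2^{-n}|\nabla h|).
$$
Multiply by $\sigma(K)$ and sum.

(iii) The gradient bound is inherited from $e^{-|x|}$. Hence
$|\ln\gamma-\ln\gamma_K|\le C$ on $K\in\mathcal D_0$, where
$\gamma_K=\int_K\gamma\,dx$. Up to a bounded error, the difference in question
is $\sum_K\sigma(K)\ln(\sigma(K)/\gamma_K)$. This sum is nonnegative, and it is
at most $C$ because $\gamma_K\ge c\,\sigma(K)$.
\end{proof}

\begin{theorem}\label{main}
Let $\mu$ be a probability solution of {\rm(\ref{eq})} with an arbitrary initial
distribution $\nu$. Assume that {\rm(\ref{ell})} and {\rm(H)} hold in
$(0,1)\times\R^d$ and that $B=\|A^{-1/2}b_0\|_{L^2(\mu)}<\infty$. Then
$\varrho(t,\cdot)\in W^{1,1}(\R^d)$ for a.e.\ $t$, and for all $n=1,2,\dots,\infty$
\begin{equation}\label{two}
\sqrt{\E_n(\nu)}-\tfrac12B-C\le
\Bigl(\int_{4^{-n}}^1\int_{\R^d}
\frac{A\nabla\varrho\cdot\nabla\varrho}\varrho\,dx\,dt\Bigr)^{1/2}
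\le\sqrt{\E_n(\nu)}+B+C,
\end{equation}
where $C=C(d,\alpha)$. In particular,
$$
\sqrt{J(s)}\le\sqrt{\tfrac d2\ln\tfrac1s}+B+C,\qquad0<s<1,
$$
and $|\nabla\varrho|^2/\varrho\in L^1((0,1)\times\R^d)$ if and only if
$\E_\infty(\nu)<\infty$.
\end{theorem}

\begin{proof}
Put $D=1+B$. Let $I\subset(0,1)$ be an interval whose length does not exceed its
distance to $\{0,1\}$. Cover $I\times\R^d$, with bounded overlap, by parabolic
cubes of radius $\sqrt{|I|/8}$ centered in this set. Summing (\ref{cacc}), we get
$$
\int_I\int_{\R^d}\Bigl(\frac{|\nabla\varrho|^2}\varrho+|v|^2\varrho\Bigr)dx\,dt\le CD^2 .
$$
So the integral $J(s,t)$ of $A\nabla\varrho\cdot\nabla\varrho/\varrho$ over
$(s,t)\times\R^d$ is finite for $0<s<t<1$. The Cauchy inequality and summation
over dyadic intervals accumulating at $0$ and $1$ also give
\begin{equation}\label{L1}
\int_0^t\int_{\R^d}(|\nabla\varrho|+|v|\varrho)\,dx\,d\tau\le CD\sqrt t,
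\qquad0<t\le1 .
\end{equation}
Let $\mathcal T$ be the set of Lebesgue points of the map
$t\mapsto\varrho(t,\cdot)\in L^1(\R^d)$ at which $\mu_t=\varrho(t,\cdot)\,dx$ and
$\varrho(t,\cdot)\in W^{1,1}(\R^d)$. It has full measure. The continuity
equation, the initial condition and (\ref{L1}) yield
\begin{equation}\label{W}
W(\mu_t,\nu)\le CD\sqrt t,\qquad t\in\mathcal T .
\end{equation}

Let $s<t$ be in $\mathcal T$, and let $\gamma$ be the density of
Lemma~\ref{info}(iii) for the pair $\mu_s,\mu_t$. The functions
$\gamma\beta_k(h)$, $\beta_k'(h)v\varrho$ and the right-hand side of
(\ref{chain}) are integrable over $(s,t)\times\R^d$. The functional
$f\mapsto\int\gamma\beta_k(f/\gamma)\,dx$ is Lipschitz in the $L^1$-norm. So we
can integrate (\ref{chain}) over this strip. Letting $k\to\infty$, by monotone
convergence on the left and dominated convergence on the right, we obtain
$$
\int\varrho\ln\frac\varrho\gamma\,dx\,\Big|_s^t
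=\int_s^t\!\int v\cdot(\nabla\varrho-\varrho\nabla\ln\gamma)\,dx\,d\tau .
$$
By the definition of $v$, Lemma~\ref{info}(iii) and (\ref{L1}),
\begin{equation}\label{bal}
\bigl|\E_\infty(\mu_s)-\E_\infty(\mu_t)-J(s,t)\bigr|\le B\sqrt{J(s,t)}+CD .
\end{equation}

Let $1\le n<\infty$. By (\ref{L1}) there are points of $\mathcal T$
$$
s_-\in(4^{-n}/2,4^{-n}),\qquad s_+\in(4^{-n},2\cdot4^{-n}),\qquad t_*\in(1/2,1)
$$
with $\|\nabla\varrho(s_\pm,\cdot)\|_1\le CD2^n$ and
$\|\nabla\varrho(t_*,\cdot)\|_1\le CD$. Lemma~\ref{info}(i),(ii) and (\ref{W})
give
\begin{equation}\label{good}
|\E_\infty(\mu_{s_\pm})-\E_n(\nu)|\le CD,\qquad\E_\infty(\mu_{t_*})\le CD .
\end{equation}
Since $\E_\infty\ge0$, it follows from (\ref{bal}) that $x=\sqrt{J(s_-,t)}$
satisfies $x^2-Bx\le\E_n(\nu)+CD$. Hence
$$
x\le\tfrac12B+\sqrt{\tfrac14B^2+C(1+B)}+\sqrt{\E_n(\nu)}\le B+C+\sqrt{\E_n(\nu)}.
$$
Letting $t\to1$ in $\mathcal T$ gives the upper bound in (\ref{two}). Applying
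(\ref{bal}) to the pair $s_+,t_*$, we get with $J=J(4^{-n})$
$$
\E_n(\nu)\le J+B\sqrt J+C(1+B)\le\bigl(\sqrt J+\tfrac12B+C\bigr)^2,
$$
which is the lower bound. The case $n=\infty$ follows by monotone convergence,
and the bound on $J(s)$ from $\E_n(\nu)\le nd\ln2$.
\end{proof}

\begin{theorem}\label{ent}
Under the hypotheses of Theorem~{\rm\ref{main}}, for a.e.\ $t\in(0,1)$
\begin{equation}\label{entb}
\E_\infty(\mu_t)\le\frac d2\ln\frac1t+\frac{B^2}4+C(1+B),
\end{equation}
and $\mu_t$ has finite entropy if and only if $H_0(\nu)<\infty$. If
$t\mapsto\mu_t$ is weakly continuous, this holds for every $t\in(0,1)$.
\end{theorem}

\begin{proof}
For $t\in\mathcal T$ take the least $n$ with $4^{-n}<t$. Then (\ref{entb})
follows from (\ref{bal}) with $s=s_-$, from (\ref{good}), and from
$Bx-x^2\le B^2/4$.

Suppose that $\mu_t$ is weakly continuous and $\mathcal T\ni t_k\to t\in(0,1)$.
Then (\ref{W}) passes to the limit. By (\ref{entb}) the densities of $\mu_{t_k}$
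are uniformly integrable on bounded sets, so $\mu_{t_k}(K)\to\mu_t(K)$ for all
cubes $K$. The functional $\E_n$ is a sum, over unit cubes, of nonnegative
continuous functions of such masses. Fatou's lemma gives
$\E_n(\mu_t)\le\liminf_k\E_\infty(\mu_{t_k})$ for all $n$, so (\ref{entb}) holds
at~$t$.

By (\ref{entb}), the density $f$ of $\mu_t$ satisfies
$f\ln(f/\mu_t^{(0)})\in L^1(\R^d)$. Hence $f\ln f\in L^1(\R^d)$ if and only if
$H_0(\mu_t)<\infty$. By (\ref{W}) and Lemma~\ref{info}(i) this is equivalent to
$H_0(\nu)<\infty$.
\end{proof}

\begin{remark}
(i) The hypotheses of \cite[Theorem~2.1]{BRS} imply (H) and $B<\infty$. The
logarithmic moment gives $H_0(\mu_t)<\infty$ for a.e.\ $t$, by the Gibbs
inequality with weights $(1+|k|)^{-d-1}$. Hence $H_0(\nu)<\infty$ and
$\E_\infty(\nu)=\int\varrho_0\ln\varrho_0\,dx+H_0(\nu)<\infty$. So that theorem
is contained in Theorem~\ref{main}, and it always holds with $\tau=1$.

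(ii) Without moments, finite entropy of $\nu$ is neither necessary nor
sufficient for $J(0)<\infty$. Take $m_K\ge0$, $K\in\mathcal D_0$, with
$\sum m_K=1$ and $\sum m_K\ln m_K=-\infty$. The density $\sum m_K\one_K$ has
infinite entropy and $\E_\infty=0$. The density $\one_E$, where $|E\cap K|=m_K$,
has zero entropy and $\E_\infty=\infty$.

(iii) If $\nu$ has information dimension $\kappa$, in the sense that
$\E_n(\nu)/(n\ln2)\to d-\kappa$, then (\ref{two}) gives
$J(s)/\ln(1/s)\to(d-\kappa)/2$ as $s\to0$. The limit does not depend on $A$ and
$b$. For a Dirac measure it equals~$d/2$.
\end{remark}

\begin{example}
The coefficients of $B$ in (\ref{two}) cannot be decreased, even for $A=\Id$.
For $b=-kx$ and the stationary Gaussian solution $\mu_t=N(0,k^{-1}\Id)$ we have
$J(0)=B^2=dk$, while $\E_\infty(\nu)=O(\ln k)$ as $k\to\infty$. This settles the
upper bound.

For the lower bound take $\sigma_t=\delta+2(1+k)t$, $b=kx/\sigma_t$ and
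$\mu_t=N(0,\sigma_t\Id)$. Then $B=k\sqrt{J(0)}$ and, as $\delta\to0$,
$$
\E_\infty(\nu)\sim\tfrac d2\ln(1/\delta)\sim(1+k)J(0).
$$
So $(\sqrt{\E_\infty(\nu)}-\sqrt{J(0)})/B\to(\sqrt{1+k}-1)/k$ and $B\to\infty$.
The last ratio tends to $1/2$ as $k\to0$.
\end{example}

\begin{example}\label{cantor}
Let $d\ge2$ and $1\le p<2$. We construct a time-independent probability solution
with bounded density and exponential tails such that (\ref{ell}) holds, $b_0$ is
bounded,
$$
|\nabla A|\in L^p_{loc}(dt\,dx),\qquad|b|\in L^p(\mu),\qquad\text{but}\qquad
\int_{\R^d}\frac{|\nabla\varrho|^2}\varrho\,dx=\infty .
$$
The phenomenon is that of Serrin's pathological solutions \cite{S}. To get a
bounded one, we use the classical construction of sets that are not removable
for bounded quasiregular maps (see \cite{Ast}). It suffices to treat $d=2$: in
higher dimensions one multiplies by the density $c\exp(-\sqrt{1+|x'|^2})$ of the
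remaining variables, with its logarithmic gradient as the drift.

Let $\mathbb D$ be the open unit disc in $\mathbb C$. Choose $\lambda>0$ with
$4\lambda^{2-p}<1$; then also $4\lambda<1$. For $j=1,\dots,4$ put
$$
z_j=\tfrac35i^j,\qquad S_jz=z_j+\lambda z,\qquad T_jz=z_j+z/3 .
$$
Let $\mathcal C$ and $\mathcal C'$ be the Cantor sets generated by the maps $S_j$
and $T_j$, respectively. The discs $|z-z_j|\le3/8$ are disjoint and lie in
$\mathbb D$. Let $\Phi_0$ be a smooth diffeomorphism of the plane which is the
identity outside these discs, is a radial stretching in each of them, and equals
$T_jS_j^{-1}$ near $S_j\overline{\mathbb D}$. Let
$G=\overline{\mathbb D}\setminus\bigcup_jS_j\mathbb D$. Define $\Phi$ as the
identity outside $\mathbb D$ and as $T_\omega\Phi_0S_\omega^{-1}$ on $S_\omega G$,
where $\omega$ runs over all finite words and $S_\omega,T_\omega$ are the
corresponding compositions. The pieces agree near their common boundaries, so
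$\Phi$ is an orientation preserving diffeomorphism of
$\mathbb C\setminus\mathcal C$ onto $\mathbb C\setminus\mathcal C'$.

The natural probability measure $m$ on $\mathcal C'$ gives mass at most
$Cr^{\ln4/\ln3}$ to discs of radius $r$. Hence $h(z)=\int(z-\xi)^{-1}m(d\xi)$ is
bounded and holomorphic off $\mathcal C'$, and $zh(z)\to1$ at infinity. Put
$$
u_1+iu_2=h\circ\Phi,\qquad A=\det D\Phi\,(D\Phi^{T}D\Phi)^{-1},
$$
with $A=\Id$ on $\mathcal C$. By self-similarity $A$ satisfies (\ref{ell}) with
some $\alpha=\alpha(p)$. Off $\mathcal C$ the Cauchy--Riemann equations become
$$
A\nabla u_1=\nabla^\perp u_2:=(\partial_2u_2,-\partial_1u_2).
$$
If $\omega$ has length $n$, then $\Phi(S_\omega G)$ lies at distance at least
$c3^{-n}$ from $\mathcal C'$, so $|h'|\le C3^n$ there. Consequently
$|\nabla A|+|\nabla u_1|+|\nabla u_2|\le C_p\lambda^{-n}$ on $S_\omega G$. These
sets have total area at most $\pi(4\lambda^2)^n$, so the three gradients are in
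$L^p(\mathbb D)$. Since $4\lambda<1$, almost every line parallel to an axis
misses $\mathcal C$. Hence these gradients are also the distributional ones, and
$\dv(A\nabla u_1)=0$ in the whole plane. If $|\nabla u_1|$ were in
$L^2(\mathbb D)$, the weak maximum principle and the decay at infinity would give
$u_1\equiv0$, which is false.

Let $k=1+\sup|u_1|$. Let $\psi>0$ be smooth, constant on $2\mathbb D$,
proportional to $e^{-|x|}$ for large $|x|$, and such that $\varrho=(k+u_1)\psi$
is a probability density. Set
$$
b_0=\frac{(k+u_1)\nabla\psi-u_2\nabla^\perp\psi}\varrho,\qquad
b^i=b_0^i+\partial_ja^{ij}.
$$
Then $b_0$ is bounded and $|b|\in L^p(\mu)$. Since $A=\Id$ outside $\mathbb D$,
$$
\partial_j(a^{ij}\varrho)-b^i\varrho=(A\nabla\varrho-b_0\varrho)^i
=(\nabla^\perp(\psi u_2))^i .
$$
This field is divergence free, so (\ref{eq}) holds. On $\mathbb D$ the density
$\varrho$ is a constant multiple of $k+u_1$, and therefore
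$|\nabla\varrho|^2/\varrho\notin L^1(\mathbb D)$.
\end{example}

Example~\ref{cantor} lowers the two exponents in (H) together; we do not decide
here whether one of them alone can be lowered. The qualitative part of
Theorem~\ref{loc} needs (\ref{ell}) only locally. Theorem~\ref{main} uses it
globally, and so does not cover the unbounded matrices allowed in
\cite[Theorem~2.2]{BRS}.

\end{document}
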